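\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Higher Order Levi Conditions via Elliptic Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mughetti's theorem on the minimal loss of derivatives of a Grushin operator whose localized operator is not injective. Only the standard pseudodifferential calculus is used. In the exceptional case $h=3$ the proof also shows that his sufficient condition is necessary.
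\end{abstract}

\section{Introduction}
This paper deals with the Sobolev regularity of solutions for the Grushin operators
\begin{equation}\label{P}
P=D_t^2+a(t,y)\,t^{2h}|D_y|^2+t^{h-1}B(t,y,D_y),\qquad (t,y)\in\R\times\R^d=\R^n .
\end{equation}
Here $h\geq2$ is an integer, $a>0$ is smooth, and $B$ has a classical symbol $b\sim b_1+b_0+\cdots$, smooth in $t$. Throughout, $\ka=1/(h+1)$. The characteristic manifold $\Sigma=\{t=\tau=0\}$ is identified with $T^*\R^d\setminus0$.

We treat $P$ as a pseudodifferential operator in $\R^n$, as is done in \cite{M}. If $B$ is not differential, this means that $P$ is properly supported, has principal symbol $\tau^2+at^{2h}|\eta|^2$, and has the full symbol given by \eqref{P} in the cone $|\tau|\leq|\eta|$.

An operator $Q$ of order $m$ is \emph{hypoelliptic with loss $\gamma$} if, for all $s\in\R$, all distributions $u$ and all open sets $\Omega$,
\begin{equation}\label{He}
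Qu\in H^s_{\rm loc}(\Omega)\ \Longrightarrow\ u\in H^{s+m-\gamma}_{\rm loc}(\Omega).
\end{equation}
It is hypoelliptic with loss $\gamma$ \emph{on a cone $\Gamma$} if the same implication holds with ``microlocally at every point of $\Gamma$'' in place of ``locally in $\Omega$''.

The behaviour of $P$ at $\vr=(y,\eta)\in\Sigma$ is governed by the localized operator
\begin{equation}\label{loc}
P_\vr=D_t^2+a(0,y)|\eta|^2t^{2h}+b_1(0,y,\eta)t^{h-1}.
\end{equation}
We call $\vr$ \emph{degenerate} if $P_\vr$ is not injective on $\cS(\R)$. In the absence of degenerate points the loss is $2h\ka$, by the work of Grushin \cite{G70}. For $h=1$, degenerate points were studied by Helffer \cite{He}, who characterized the loss $3/2$, and by Parenti and Parmeggiani \cite{PP}, who treated larger losses. For $h\geq2$, Mughetti \cite[Theorem 2.9]{M} proved that a degenerate point forces a loss of at least
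\begin{equation}\label{gh}
\gamma_h=\frac{2h+1}{h+1}\quad(h\text{ even}),\qquad \gamma_h=2\quad(h\text{ odd}).
\end{equation}
He also found conditions for $\gamma_h$ to be attained, which he proved necessary and sufficient if $h\neq3$, and sufficient if $h=3$. We prove this theorem, with necessity for $h=3$ as well (Theorem \ref{main}). On the way we recover, for arbitrary losses, the equivalence in \cite[Theorem 2.6]{M} between the hypoellipticity of $P$ and that of an operator $L$ in the $y$ variables.

The proof in \cite{M}, the only one known to us, borders $P$ by two operators $H^\pm$ and constructs the four entries of a two-sided parametrix of the resulting system. This needs an anisotropic Boutet de Monvel calculus with Hermite and co-Hermite operators (see also \cite{BMT}). Then $L$ is studied case by case, with the Fefferman--Phong inequality for $h=3$. Two observations shorten the argument.
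\begin{itemize}
\item After division on the right by the Fourier multiplier $D_t^2+t^{2h}|D_y|^2$, the bordered system is an \emph{elliptic} operator of type $(1,0)$ in $y$, with values in the fixed Hilbert space $L^2(\R)\times\C$. Elliptic regularity then replaces the parametrix construction. The anisotropic classes, and the description of the parametrix in them, are neither used nor reproved.
\item All the cases, including the lower bound \eqref{gh}, follow from one proposition on scalar symbols $q$ of order $1/2$. The identity $\{1/q,q\}=0$ and a commutator estimate take the place of the Fefferman--Phong inequality.
\end{itemize}

Several ingredients are borrowed. Bordered systems go back to Grushin and Sj\"ostrand, as does the use of operator-valued symbols in this subject (see \cite{G72,Sj}). The two are also combined in semiclassical reductions such as \cite{FHKR}. The bordering functions and the recursion defining $L$ are taken from \cite{PP,M}, so that our $L$ is the operator of \cite{M}. The commutator and wave packet arguments in the Appendix are adapted from H\"ormander \cite{H66}.

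Section \ref{sred} reduces $P$ to $L$, and Section \ref{smin} contains the main theorem. The scalar proposition is proved in the Appendix, which is independent of the rest.

\section{The reduction to the tangential variables}\label{sred}

\subsection{The localized system}
Let $B^N$ be the Hilbert space of those $v$ with $t^iD_t^jv\in L^2(\R)$ for $i/h+j\leq N$. The inclusions $B^{N+1}\subset B^N$ are compact, and $\bigcap B^N=\cS(\R)$. We use two classical facts on globally elliptic ordinary differential operators (see \cite{G70,BBR}). For each $N\geq0$, the map $P_\vr:B^{N+2}\to B^N$ is Fredholm of index zero. Moreover, $v\in L^2$ and $P_\vr v\in B^N$ imply $v\in B^{N+2}$. The adjoint $P_\vr^*$ has the same form as $P_\vr$.

The unitary dilations $M_sv(t)=s^{\ka/2}v(s^\ka t)$ satisfy
\begin{equation}\label{scal}
P_{(y,s\eta)}=s^{2\ka}M_sP_{(y,\eta)}M_s^{-1},\qquad s>0.
\end{equation}
A smooth $\cS(\R)$-valued function $k$ on a cone of $\Sigma$ has \emph{degree} $m$ if $k(y,s\eta)=s^mM_sk(y,\eta)$. The operators $t$, $D_t$, $\partial_y$, $\partial_\eta$ change the degree by $-\ka$, $\ka$, $0$, $-1$. We write $\phi^*$ for the functional $\langle\cdot,\phi\rangle_{L^2(\R)}$.

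\begin{lemma}\label{ode}
Let $\vr_0$ be degenerate. In a conic neighborhood $U$ of $\vr_0$, the lowest eigenspaces of $P_\vr^*P_\vr$ and $P_\vr P_\vr^*$ are spanned by unit vectors $\phi_1(\vr)$ and $\phi_2(\vr)$ of degree $0$, and
\begin{equation}\label{sv}
P_\vr\phi_1\in\C\phi_2,\qquad P_\vr^*\phi_2\in\C\phi_1 .
\end{equation}
If $h$ is odd, $\phi_1$ and $\phi_2$ are both even or both odd in $t$. For all $\vr\in U$ and $N\geq0$, the map
\[
\cA_\vr=\begin{pmatrix}P_\vr&\phi_2\\ \phi_1^*&0\end{pmatrix}:B^{N+2}\times\C\longrightarrow B^N\times\C
\]
is invertible.
\end{lemma}

\begin{proof}
By \eqref{scal} we may work on $|\eta|=1$. Let $P_{\vr_0}\phi=0$ with $\phi\neq0$. The identity $\langle P_{\vr_0}\phi,\phi\rangle=0$ shows that $b_1\int t^{h-1}|\phi|^2dt$ is negative. Hence $b_1$ is real at $\vr_0$, and $P_{\vr_0}$ is selfadjoint. Its kernel is $\C\phi$, because two Schwartz solutions have zero Wronskian.

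For $\vr$ near $\vr_0$, the Riesz projections $\pi_1,\pi_2$ of $P_\vr^*P_\vr$ and $P_\vr P_\vr^*$ for a small circle about $0$ therefore have rank one. For $z$ on this circle, $z-P_\vr^*P_\vr:B^{N+4}\to B^N$ is injective of index zero, so it has an inverse which is smooth in $\vr$. The same holds for $P_\vr P_\vr^*$. Thus $\phi_i=\pi_i\phi/\|\pi_i\phi\|$ is smooth with values in $\cS(\R)$. The relation $P_\vr\pi_1=\pi_2P_\vr$ and its adjoint give \eqref{sv}. If $h$ is odd, all these operators commute with $t\mapsto-t$, so $\phi$ has a parity and the $\phi_i$ inherit it.

Finally, let $\cA_\vr(v,c)=0$. Pairing the first row with $\phi_2$ and using \eqref{sv} gives $c=0$. Then $v\in\ker P_\vr\subset\C\phi_1$ and $v\perp\phi_1$, so $v=0$. Since $\cA_\vr$ has index zero, it is invertible.
\end{proof}

Let $E_\vr g$ be the first component of $\cA_\vr^{-1}(g,0)$, that is, the solution $v\perp\phi_1$ of $P_\vr v=g-\langle g,\phi_2\rangle\phi_2$. Taylor expansion at $t=0$ produces the operators $P^{(2)}=P_\vr$ and
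\[
P^{(2+r)}=\frac{t^{2h+r}}{r!}\,\partial_t^ra(0,y)|\eta|^2+\sum_{j+(h+1)i=r}\frac{t^{h-1+j}}{j!}\,\partial_t^jb_{1-i}(0,y,\eta),\qquad r\geq1 .
\]
The operator $P^{(2+r)}$ raises the degree by $(2-r)\ka$. We define functions $k_j$ of degree $-j\ka$, and scalars $\ell_{(2-j)\ka}$ homogeneous of degree $(2-j)\ka$, by requiring for $j=0,1,\dots$ that
\begin{equation}\label{rec}
\begin{aligned}
\sum_{(h+1)|\alpha|+r+i=j}\frac1{\alpha!}\,\partial_\eta^\alpha P^{(2+r)}D_y^\alpha k_i
&=\sum_{(h+1)|\alpha|+i=j}\frac1{\alpha!}\,\partial_\eta^\alpha\phi_2\,D_y^\alpha\ell_{(2-i)\ka},\\
\sum_{(h+1)|\alpha|+i=j}\frac1{\alpha!}\,\langle D_y^\alpha k_i,\partial_\eta^\alpha\phi_1\rangle
&=\begin{cases}1,&j=0,\\0,&j\geq1.\end{cases}
\end{aligned}
\end{equation}
These equations express $\cA_\vr(k_j,-\ell_{(2-j)\ka})$ through the earlier terms. By Lemma \ref{ode} they have a unique solution, smooth with values in $\cS(\R)\times\C$. Uniqueness gives the stated homogeneity. They are equations (III) and (IV) of \cite{M}.

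For $j\leq2$ only $\alpha=0$ occurs. Using \eqref{sv} we find $k_0=\phi_1$, $k_1=-E_\vr P^{(3)}\phi_1$, and
\begin{equation}\label{three}
\begin{gathered}
\ell_{2\ka}=\langle P^{(2)}\phi_1,\phi_2\rangle,\qquad
\ell_{\ka}=\langle P^{(3)}\phi_1,\phi_2\rangle,\\
\ell_0=\big\langle (P^{(4)}-P^{(3)}E_\vr P^{(3)})\phi_1,\phi_2\big\rangle .
\end{gathered}
\end{equation}
In particular $\ell_{2\ka}(\vr_0)=0$. If $h$ is odd, $P^{(3)}$ is multiplication by an odd function, so $\ell_\ka\equiv0$.

\subsection{An elliptic system}
Let $[\eta]$ be a smooth positive function equal to $|\eta|$ for $|\eta|\geq1$. We denote by $S^m(X)$ the $X$-valued symbols satisfying $\|\partial_y^\beta\partial_\eta^\alpha c\|_X\leq C_{\alpha\beta}[\eta]^{m-|\alpha|}$ on $\R^{2d}$, and put $\Op(c)=c(y,D_y)$. For a Hilbert space $X$, let $H^s(X)=H^s(\R^d;X)$. Let $H^s_\vr(X)$ consist of those $w\in H^{-\infty}(X)$ with $\Op(\psi)w\in H^0(X)$ for some scalar $\psi\in S^s$ elliptic at $\vr$. We omit $X$ when $X=\C$, and write $\cH^s$, $\cH^s_\vr$ when $X=L^2(\R_t)$.

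The basic calculus of \cite[Section 18.1]{H} holds, with the same proofs, for symbols whose values are bounded operators between fixed Hilbert spaces. We use asymptotic summation, the composition formula $\sum\partial_\eta^\alpha c\,D_y^\alpha c'/\alpha!$, continuity on $H^s$ and $H^s_\vr$, and elliptic regularity. The last says that $\Op(c)w\in H^s_\vr(X)$ implies $w\in H^s_\vr(X)$ whenever $w\in H^{-\infty}(X)$ and $c\in S^0(\cL(X))$ has a uniformly bounded inverse for large $|\eta|$ in a conic neighborhood of $\vr$.

Fix an open cone $V\ni\vr_0$ whose closure has compact base in $U$. We multiply $\phi_i$, $k_j$ and $\ell_{(2-j)\ka}$ by a fixed cutoff in $S^0$, supported in a compactly based subcone of $U$ and equal to $1$ on $V\cap\{|\eta|\geq1\}$. We keep the same names. Since $M_s$ is unitary, a function of degree $m$ then lies in $S^m(L^2)\cap S^{m+2\ka}(B^2)$. Choose $\ell\sim\sum\ell_{(2-j)\ka}$ in $S^{2\ka}$ and $k\sim\sum k_j$ in $S^{2\ka}(B^2)$. Then $k\in S^0(L^2)$, because $k-k_0-k_1\in S^0(B^2)$. Set
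\[
L=\Op(\ell),\qquad K=\Op(k),\qquad H^-=\Op(\phi_2),\qquad H^+=\Op(\phi_1^*).
\]

Take $\chi\in C_0^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Take $\zeta\in C_0^\infty(\R^d)$ equal to $1$ on the projection of $V$. Put $\theta(t)=t\chi(t/\ve_0)$, where $\ve_0\in(0,1]$ will be fixed in Lemma \ref{ell}. We replace $P$ by $\widetilde P=\Op(p)$, where
\[
p(y,\eta)=D_t^2+\zeta(y)\Big(a(\theta(t),y)|\eta|^2t^{2h}+b(\theta(t),y,\eta)t^{h-1}\Big)\in S^2\big(\cL(B^2,L^2)\big).
\]
To localize near $\Sigma$ we use
\[
\Theta_\ve=\chi(t/\ve)\,\chi\big(D_t/(\ve[D_y])\big),\qquad \ve>0 .
\]
This is an ordinary pseudodifferential operator of order $0$ in $\R^n$, and it maps $H^{-\infty}(\R^n)$ into $H^{-\infty}(B^2)$. It is also a Fourier multiplier in $y$, with symbol in $S^0(\cL(L^2))\cap S^0(\cL(B^2))$.

\begin{lemma}\label{quasi}
The symbols of $\widetilde PK-H^-L$ and of $H^+K-I$ are of order $-\infty$ in $V$, with values in $L^2$ and $\C$ respectively. For each $\ve>0$, the operator $(I-\Theta_\ve)K$ maps $H^{-\infty}$ into $H^\infty(B^2)$.
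\end{lemma}

\begin{proof}
The Taylor remainders of order $N$ of $a(\theta(t),y)$ and $b(\theta(t),y,\eta)$ are $t^N$ times symbols of order $0$ and $1$, uniformly in $t\in\R$. Each factor $t$ lowers the degree by $\ka$. So in the composition formula for $\widetilde PK$ we may replace $p$ by $\sum_rP^{(2+r)}$ in $V$. The first assertion is then \eqref{rec}.

A function of any degree is a Schwartz function of $|\eta|^\ka t$, and $0<\ka<1$. Its $L^2$ norm on $|t|\geq\ve$ is therefore $O(|\eta|^{-\infty})$, and so is the $L^2$ norm of its Fourier transform on $|\tau|\geq\ve|\eta|$. This applies to all derivatives of the $k_j$ multiplied by powers of $t$. Hence every term in the composition formula for $(I-\Theta_\ve)K$ is in $S^{-\infty}(B^2)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{ell}
If $\ve_0$ is small, then for all $\vr\in V$, $v\in H^{-\infty}(B^2)$ and $g\in H^{-\infty}$,
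\[
\widetilde Pv+H^-g\in\cH^s_\vr,\quad H^+v\in H^{s+2\ka}_\vr
\quad\Longrightarrow\quad v\in\cH^{s+2\ka}_\vr,\quad g\in H^s_\vr .
\]
\end{lemma}

\begin{proof}
The operator $W_1=D_t^2+t^{2h}$ is an isomorphism from $B^2$ onto $L^2$. Put
\[
W(\eta)=D_t^2+[\eta]^2t^{2h}=[\eta]^{2\ka}M_{[\eta]}W_1M_{[\eta]}^{-1}.
\]
By scaling, the four operators
\[
D_t^2W^{-1},\qquad [\eta]^2t^{2h}W^{-1},\qquad [\eta]\,t^{h-1}W^{-1},\qquad [\eta]^{2\ka}W^{-1}
\]
are bounded on $L^2(\R)$, with norms independent of $\eta$. Since $\partial_\eta W^{-1}=-W^{-1}(\partial_\eta[\eta]^2)t^{2h}W^{-1}$, induction on the number of derivatives puts all four in $S^0(\cL(L^2))$. Therefore
\[
\cM=\begin{pmatrix}pW^{-1}&\phi_2\\ [\eta]^{2\ka}\phi_1^*W^{-1}&0\end{pmatrix}\in S^0\big(\cL(L^2\times\C)\big).
\]
Let $\cM_0$ be the same matrix with $P_{(y,\eta)}$ in place of $p$. On $V\cap\{|\eta|\geq1\}$, the unitary map $M_{|\eta|}\oplus1$ conjugates it to $\cA_{(y,\eta/|\eta|)}(W_1^{-1}\oplus1)$. By Lemma \ref{ode} and compactness, $\cM_0^{-1}$ is uniformly bounded there. As $|\theta|\leq2\ve_0$, we also have
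\[
\|\cM-\cM_0\|\leq C(\ve_0+|\eta|^{-1}),
\]
with $C$ independent of $\ve_0$. Thus $\cM$ is elliptic in $V$ when $\ve_0$ is small.

The map
\[
\big(W(D_y)v,\ g\big)\longmapsto\big(\widetilde Pv+H^-g,\ [D_y]^{2\ka}H^+v\big)
\]
has symbol $\cM$ modulo $S^{-1}$, since composition on the right with a Fourier multiplier just multiplies symbols. Elliptic regularity gives $W(D_y)v\in\cH^s_\vr$ and $g\in H^s_\vr$. Finally, $W^{-1}\in S^{-2\ka}(\cL(L^2))$ gives $v\in\cH_\vr^{s+2\ka}$.
\end{proof}

It remains to compare $\cH^s_\vr$ with ordinary microlocal regularity in $\R^n$. We say that $w$ is $H^s$ \emph{above} $\vr=(y,\eta)$ if it is microlocally $H^s$ at $(t,y,\tau,\eta)$ for all $t$ and $\tau$.

\begin{lemma}\label{comp}
Every $w\in\cH^s_\vr$ is $H^s$ above $\vr$. Moreover, let $\vr\in V$ and $w=\Theta_\ve u$, with $u\in H^{-\infty}(\R^n)$ and $2\ve<\ve_0$. Then
\[
w\in\cH^s_\vr\iff w\text{ is }H^s\text{ above }\vr,\qquad
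\widetilde Pw\in\cH^s_\vr\iff Pw\text{ is }H^s\text{ above }\vr .
\]
\end{lemma}

\begin{proof}
For scalar $\psi\in S^s$, the operator $\Op(\psi)\Theta_R$ is an ordinary operator of order $s$, with symbol $\psi(y,\eta)\chi(t/R)\chi(\tau/(R[\eta]))$. If $w\in\cH^s_\vr$, then $\Theta_Rw\in\cH^s_\vr$, so $\Op(\psi)\Theta_Rw\in L^2$ for some $\psi$ elliptic at $\vr$. Taking $R$ arbitrarily large proves the first assertion.

Next, $\widetilde P\Theta_\ve$ is an ordinary operator whose symbol is supported in that of $\Theta_\ve$. Above $V$ this symbol agrees with that of $P\Theta_\ve$ modulo order $-\infty$. So we may replace $Pw$ by $\widetilde Pw$ in the statement. Let $w'$ be $w$ or $\widetilde Pw$. Then $w'-\Theta_1w'\in H^\infty(\R^n)$. If $w'$ is $H^s$ above $\vr$, compactness gives $\Op(\psi)\Theta_1w'\in L^2$ for $\psi$ supported in a small cone about $\vr$. Hence $w'\in\cH^s_\vr$.
\end{proof}

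\begin{theorem}\label{red}
Let $\delta\geq0$ and $\gamma=2h\ka+\delta$.
\begin{enumerate}
\item[(i)] On any closed cone $\Gamma\subset V$, $P$ is hypoelliptic with loss $\gamma$ if and only if $L$ is hypoelliptic with loss $\delta$.
\item[(ii)] Let $P$ satisfy \eqref{He}. If $f\in\mathcal E'(\R^d)$, $\WF(f)\subset V$ and $Lf\in H^s$, then $f\in H^{s+2\ka-\delta}$.
\item[(iii)] On every nondegenerate ray of $\Sigma$, $P$ is hypoelliptic with loss $2h\ka$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $s'=s+2-\gamma=s+2\ka-\delta$. In (i) and (iii) it suffices to test compactly supported distributions.

Suppose that $L$ has loss $\delta$ on $\Gamma$ and that $Pu$ is $H^s$ on $\Gamma$. Choose $\ve<\ve_0/2$ so small that $Pu$ is $H^s$ at the points above $\Gamma$ with $|t|\leq2\ve$ and $|\tau|\leq2\ve|\eta|$. Let $w=\Theta_\ve u$. Near $\Sigma$, $w$ agrees microlocally with $u$. At the points above $\Gamma$ outside $\Sigma$, it is $H^{s+2}$ by the ellipticity of $P$. Thus $Pw$ is $H^s$ above each $\vr\in\Gamma$, and $\widetilde Pw\in\cH^s_\vr$ by Lemma \ref{comp}. Now set
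\[
f=H^+w,\qquad v=w-Kf .
\]
By Lemma \ref{quasi}, up to errors of order $-\infty$ in $V$,
\[
\widetilde Pv+H^-Lf\equiv\widetilde Pw,\qquad H^+v\equiv0 .
\]
Lemma \ref{ell} gives $v\in\cH_\vr^{s+2\ka}$ and $Lf\in H^s_\vr$ for all $\vr\in\Gamma$. By hypothesis $f\in H^{s'}_\vr$, and so $w=v+Kf\in\cH^{s'}_\vr$. Hence $u$ is $H^{s'}$ on $\Gamma$.

The same argument, with $f=0$, proves (iii). Indeed, near a nondegenerate ray $P_\vr$ is invertible, so the proof of Lemma \ref{ell} applies to $\cM=pW^{-1}$ without any border.

For the remaining assertions, let $f\in\mathcal E'(\R^d)$ and $u=\Theta_\ve Kf$, with $2\ve<\ve_0$. By Lemma \ref{quasi}, $u$ equals $Kf$ modulo $H^\infty(B^2)$, and also equals $\Theta_{\ve'}Kf$ modulo $H^\infty(B^2)$ for every $\ve'>0$. Moreover $\WF(u)$ does not meet $\eta=0$. The first part of Lemma \ref{comp} therefore gives $\WF(u)\subset\WF(f)\subset\Sigma$. In $V$ we have $\widetilde Pu\equiv H^-Lf$ and $H^+u\equiv f$. So for $\vr\in V$, Lemma \ref{comp} yields
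\[
Lf\in H^s_\vr\ \Longrightarrow\ Pu\text{ is }H^s\text{ at }\vr,\qquad\quad
u\text{ is }H^{s'}\text{ at }\vr\ \Longrightarrow\ f\in H^{s'}_\vr .
\]
This proves the other half of (i). Under the hypotheses of (ii) it gives $Pu\in H^s_{\rm loc}(\R^n)$. Then $u\in H^{s'}_{\rm loc}(\R^n)$, and so $f\in H^{s'}$.
\end{proof}

\begin{remark}
Theorem 2.6 of \cite{M} is stated under the convention $U=\Sigma$. In that case we may take for $\Gamma$ a whole fibre $T_y^*\R^d\setminus0$. Since $\WF(u)\subset\Sigma$ in the last part of the proof, we find that $P$ satisfies \eqref{He} with loss $2h\ka+\delta$ if and only if $L$ does with loss $\delta$.
\end{remark}

\section{The minimal loss of derivatives}\label{smin}
Let $\nu=1$ if $h$ is even and $\nu=2$ if $h$ is odd, so that $\gamma_h=2h\ka+\nu\ka$. Near a degenerate point $\vr_0=(y_0,\eta_0)$ with $|\eta_0|=1$, we use \eqref{three} to define
\[
\lambda=\ell_{2\ka},\qquad
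\mu=\begin{cases}\ell_\ka,&h\text{ even},\\ \ell_0,&h\text{ odd},\end{cases}\qquad
\omega=\begin{cases}\frac1i\{\overline\lambda,\lambda\},&h=3,\\ 0,&h\neq3.\end{cases}
\]
Here $\{f,g\}=\partial_\eta f\cdot\partial_yg-\partial_yf\cdot\partial_\eta g$. Consider the conditions
\begin{itemize}
\item[(H1)] $|\mu(\vr_0)|^2+\omega(\vr_0)>0$;
\item[(H2)] for some small $c>0$, in a neighborhood of $\vr_0$ in $\{|\eta|=1\}$,
\[
-\mathrm{Re}(\lambda\overline\mu)\leq|\lambda|\sqrt{|\mu|^2+\omega-c}\,.
\]
\end{itemize}
These are the conditions of \cite[Theorem 2.9]{M}. The bar on $\mu$ is not printed there, but the product arises as the cross term of $|\lambda+\mu|^2$.

\begin{theorem}\label{main}
Let $h\geq2$, and suppose that $P$ has a degenerate point.
\begin{enumerate}
\item[(i)] $P$ is not hypoelliptic with any loss smaller than $\gamma_h$.
\item[(ii)] $P$ is hypoelliptic with loss $\gamma_h$ on every ray near a degenerate point $\vr_0$ if and only if {\rm(H1)} and {\rm(H2)} hold at $\vr_0$.
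\item[(iii)] $P$ is hypoelliptic with loss $\gamma_h$ if and only if {\rm(H1)} and {\rm(H2)} hold at every degenerate point.
\end{enumerate}
If $\lambda$ vanishes identically near $\vr_0$, the two conditions reduce to $\mu(\vr_0)\neq0$.
\end{theorem}

\begin{proof}
Fix a degenerate point $\vr_0$ and let $0\leq\delta\leq\nu\ka$. Note that $\nu\ka\leq1/2$, with equality only for $h=3$. We apply Proposition \ref{scalar} to $Q=[D_y]^{\delta-2\ka}L$. Since $\ell_\ka\equiv0$ for odd $h$, its symbol $q\in S^\delta$ satisfies
\begin{equation}\label{q}
q(y,\eta)=|\eta|^{\delta-\nu\ka}\,(z\lambda+\mu)(y,\eta/|\eta|)+O(|\eta|^{-\ka}),\qquad z=|\eta|^{\nu\ka},
\end{equation}
in $V$. Its part of order $1/2$ is $\lambda$ if $\delta=1/2$, and is zero otherwise. To say that $L$ has loss $\delta$ on the ray of $\vr$ means that $Qf\in H^s_\vr$ implies $f\in H^s_\vr$.

The conditions (E) and (S) of Proposition \ref{scalar} are open. Combining the proposition with Theorem \ref{red}(i),(ii), we obtain two facts.
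\begin{itemize}
\item If (E) or (S) holds at $\vr_0$, then $P$ has loss $2h\ka+\delta$ on every ray near $\vr_0$.
\item If $P$ has this loss on every ray near $\vr_0$, or in the sense of \eqref{He}, then (E) or (S) holds at $\vr_0$.
\end{itemize}
If $\delta<\nu\ka$, then (S) fails. So does (E), because $\lambda(\vr_0)=0$ makes $q$ tend to $0$ along the ray of $\vr_0$. Since hypoellipticity persists when the loss is increased, this proves (i).

Now let $\delta=\nu\ka$. Then (S) reads $\omega(\vr_0)>0$. By \eqref{q}, (E) says that $|z\lambda+\mu|$ is bounded below near $\vr_0$ in $\{|\eta|=1\}$, uniformly for large $z$. We may replace ``large $z$'' by ``$z\geq0$'': the bound forces $\mu(\vr_0)\neq0$, and $z\lambda+\mu\to\mu(\vr_0)$ as $\vr\to\vr_0$, uniformly for bounded $z$.

A real polynomial $Az^2+2Bz+C$ with $A\geq0$ is nonnegative on $z\geq0$ exactly when $C\geq0$ and $-B\leq\sqrt{AC}$. Hence (H1) and (H2) together say that, for some $c>0$,
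\begin{equation}\label{star}
|z\lambda+\mu|^2+\omega\geq c\qquad\text{near $\vr_0$ in $\{|\eta|=1\}$, for all }z\geq0 .
\end{equation}
We claim that \eqref{star} is equivalent to ``(E) or (S)''.
\begin{itemize}
\item If $\omega(\vr_0)=0$, as is always the case for $h\neq3$, then \eqref{star} is (E), by the continuity of $\omega$.
\item If $\omega(\vr_0)>0$, both \eqref{star} and (S) hold.
\item If $\omega(\vr_0)<0$, then $d\,\mathrm{Re}\,\lambda$ and $d\,\mathrm{Im}\,\lambda$ are independent at $\vr_0$. By Euler's identity they vanish on the radial vector, so the restriction of $\lambda$ to $\{|\eta|=1\}$ is a submersion into $\C$ at $\vr_0$. As $z\to\infty$ we can thus choose $\vr_z\to\vr_0$ with $z\lambda(\vr_z)=-\mu(\vr_0)$. Then $(z\lambda+\mu)(\vr_z)\to0$, so \eqref{star}, (E) and (S) all fail.
\end{itemize}
This proves (ii) and the necessity in (iii). The sufficiency in (iii) follows from (ii), Theorem \ref{red}(iii) and the ellipticity of $P$ outside $\Sigma$. Finally, if $\lambda\equiv0$ near $\vr_0$, then $\omega\equiv0$ there, and \eqref{star} means $\mu(\vr_0)\neq0$.
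\end{proof}

\appendix
\section{Appendix. Hypoellipticity for symbols of order $1/2$}
Let $q\in S^{1/2}$ be scalar and put $Q=\Op(q)$. We assume that, for $|\eta|\geq1$, $q$ is the sum of a symbol of order less than $1/2$ and a function $q_{1/2}$ homogeneous of degree $1/2$. The function $q_{1/2}$ may be zero. At $\vr_0=(y_0,\eta_0)$ with $|\eta_0|=1$, consider the conditions
\begin{itemize}
\item[(E)] $|q|\geq c>0$ for large $|\eta|$ in a conic neighborhood of $\vr_0$;
\item[(S)] $\frac1i\{\overline{q_{1/2}},q_{1/2}\}(\vr_0)>0$.
\end{itemize}

We use three standard facts on the Weyl quantization $e\mapsto e^w$ \cite[Theorems 18.5.5, 18.6.3, 18.5.9]{H}.
\begin{itemize}
\item[(W1)] If $e\in S^0_{1/2,1/2}$ and $\tilde q\in S^{1/2}$, the Weyl symbol of $e^w\tilde q^w$ is $e\tilde q+\frac1{2i}\{e,\tilde q\}$ modulo $S^{-1/2}_{1/2,1/2}$.
\item[(W2)] If $e\in S^m_{1/2,1/2}$, then $e^w$ maps $H^m$ into $L^2$.
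\item[(W3)] A linear symplectic change of variables in a Weyl symbol amounts to conjugation by a unitary automorphism of $\cS(\R^d)$.
\end{itemize}

\begin{proposition}\label{scalar}
{\rm(a)} If {\rm(E)} or {\rm(S)} holds, then for all $s\in\R$ and $f\in H^{-\infty}$, $Qf\in H^s_{\vr_0}$ implies $f\in H^s_{\vr_0}$.

{\rm(b)} Let $V$ be a conic neighborhood of $\vr_0$. If every $f\in\mathcal E'$ with $\WF(f)\subset V$ and $Qf\in L^2$ belongs to $L^2$, then {\rm(E)} or {\rm(S)} holds.
\end{proposition}

\begin{proof}
(a) By induction we may assume $f\in H^{s-1/2}_{\vr_0}$. Let $g=\Op(\psi_0)f$, where $\psi_0\in S^s$ is elliptic at $\vr_0$ and has small conic support. Then $g\in H^{-1/2}$. Also $Qg\in L^2$, because $[Q,\Op(\psi_0)]$ has order $s-1/2$. We must show that $g\in L^2$. Take a real $\psi\in S^0$, supported where $|\eta|$ is large in a slightly larger cone, such that $(I-\psi^w)g\in H^\infty$.

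Assume (E). The Weyl symbol $\tilde q$ of $Q$ equals $q$ modulo $S^{-1/2}$, so $|\tilde q|\geq c/2$ on the support of $\psi$. Each differentiation of $1/\tilde q$ costs at most one extra factor $[\eta]^{1/2}$. Hence $e=\psi/\tilde q\in S^0_{1/2,1/2}$. Since $\{1/\tilde q,\tilde q\}=0$, we have
\[
\{e,\tilde q\}=\{\psi,\tilde q\}/\tilde q\in S^{-1/2}_{1/2,1/2}.
\]
By (W1), $\psi^w=e^wQ+r^w$ with $r\in S^{-1/2}_{1/2,1/2}$. By (W2), $\psi^wg\in L^2$, and so $g\in L^2$.

Assume (S). The commutator $[Q^*,Q]$ has symbol $\frac1i\{\overline q,q\}\in S^0$ modulo $S^{-1}$. For large $C$, the symbol $\frac1i\{\overline q,q\}+C(1-\psi)^2$ has a positive lower bound on $\R^{2d}$. Moreover $\langle[Q^*,Q]v,v\rangle\leq\|Qv\|^2$. G\aa rding's inequality therefore gives
\[
\|v\|^2\leq C'\big(\|Qv\|^2+\|(I-\psi^w)v\|^2+\|v\|_{-1/2}^2\big),\qquad v\in H^\infty .
\]
Take $v=J_\ve g$ with $J_\ve=\chi(\ve|D_y|)$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. The commutators of $J_\ve$ with $Q$ and $\psi^w$ have symbols bounded in $S^{-1/2}$. So the right side stays bounded as $\ve\to0$, and $g\in L^2$.

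(b) Let $\Psi=\Op(\psi)$, where $\psi\in S^0$ is supported in a compactly based subcone of $V$ and equals $1$ near the ray of $\vr_0$ for large $|\eta|$. By hypothesis, $\Psi$ maps the Banach space $\{f\in H^{-1}:Q\Psi f\in L^2\}$ into $L^2$. The closed graph theorem gives
\begin{equation}\label{apriori}
\|\Psi f\|\leq C\big(\|Q\Psi f\|+\|f\|_{-1}\big).
\end{equation}
Suppose that (E) fails. Then there are points $(y_j,\eta_j)$ with
\[
R_j=|\eta_j|^{1/2}\to\infty,\qquad (y_j,\eta_j/|\eta_j|)\to\vr_0,\qquad q(y_j,\eta_j)\to0 .
\]
Define unitary maps by $T_jv(y)=R_j^{d/2}e^{iy\cdot\eta_j}v(R_j(y-y_j))$. Let $\sigma\in S^{1/2}$ be the symbol of $Q\Psi$; near the ray of $\vr_0$ it equals $q$ modulo order $-\infty$. Then $T_j^{-1}Q\Psi T_j$ has symbol
\[
\sigma_j(y,\eta)=\sigma(y_j+y/R_j,\ \eta_j+R_j\eta).
\]
At the origin, $\sigma_j$ tends to $0$ and its differential tends to the linear form $Z=dq_{1/2}(\vr_0)$. For bounded $\eta$, its derivatives of order at least two are $O(1/R_j)$, uniformly in $y$. Thus $\sigma_j-Z$ and each of its derivatives are $o(1)(1+|y|)^2$ for bounded $\eta$.

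If $\widehat v\in C_0^\infty$, integration by parts in $\eta$ now gives $\Op(\sigma_j)v\to Z^wv$ in $L^2$. In the same way $T_j^{-1}\Psi T_jv\to v$, while $\|T_jv\|_{-1}\to0$. From \eqref{apriori} with $f=T_jv$, and by density,
\begin{equation}\label{lin}
\|v\|\leq C\|Z^wv\|,\qquad v\in\cS(\R^d).
\end{equation}
Put $\beta=\{\mathrm{Re}\,Z,\mathrm{Im}\,Z\}=\frac1{2i}\{\overline{q_{1/2}},q_{1/2}\}(\vr_0)$. If $\beta=0$, then by (W3) we may assume that $Z$ depends on $y$ only. Functions concentrated near $y=0$ then violate \eqref{lin}. If $\beta<0$, we may assume that $Z^w=D_{y_1}+i\beta y_1$. This operator annihilates $e^{\beta|y|^2/2}$, which again violates \eqref{lin}. Hence $\beta>0$, which is (S).
\end{proof}

\end{document}
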